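\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Heis}{\mc{H}eis}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
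\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Hecke Correspondences on K3 Surfaces\\ as Chern Classes of Ext Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of DeHority's theorem that Hecke correspondences between moduli spaces of Bridgeland stable objects on a K3 surface generate the vertex operator action of an affinized Kac-Moody algebra on the cohomology of the moduli of rank 1 torsion free sheaves. The correspondence and the vertex operator are both identified with the middle Chern class of an Ext complex, and this class is preserved by the flop relating the two settings. The proof applies to every projective K3 surface. Two necessary corrections to the original statement are included, one to the definition of the affinization and one to a sign.
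\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two constructions of operators on
\[ V=\bigoplus_{D\in \NS(S),\ s\in\Z} H^*(M(1,D,s),\Q), \]
where $S$ is a complex projective K3 surface and $M(1,D,s)$ parametrizes torsion free sheaves with Mukai vector $(1,D,s)$. The first construction is algebraic. Every $M(1,D,s)$ is a Hilbert scheme of points, so $V$ carries the Heisenberg action of Nakajima and Grojnowski \cite{Nak99,Gro}, and exponentials of the Heisenberg operators give a vertex operator for each class in $\NS(S)$. The second is geometric. A contractible collection $\mc C$ of $-2$ curves determines a chamber of Bridgeland stability conditions, and the moduli spaces for this chamber are joined by Hecke correspondences like those between quiver varieties \cite{Nak98}. These moduli spaces are birational to the $M(1,D,s)$, so the correspondences act on $V$.

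DeHority \cite{DeH} showed that the two constructions agree when $\NS(S)$ is generated by $-2$ curves, any two of which have intersection number $0$ or $1$. We prove his main theorem without this hypothesis. The precise statement is Theorem \ref{thm:main}.

\begin{thm}
Let $\widehat{\mf g}(S)$ be the affinization of the Kac-Moody algebra attached to the $-2$ curves of $S$. There is an action of $\widehat{\mf g}(S)\oplus\Heis_{\NS(S)^\perp}$ on $V$ with the following properties.
\begin{enumerate}[(i)]
\item Together with the grading, the action of $\widehat{\mf g}(S)$ is generated by components of Steinberg varieties of moduli spaces of Bridgeland stable objects, conjugated by flops.
\item Near a contractible collection of $-2$ curves it induces Nakajima's affine Lie algebra action on quiver varieties.
\item It is the action given by Fourier coefficients of vertex operators.
\end{enumerate}
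\end{thm}

The statement departs from the one printed in \cite{DeH} in two places, and both changes are forced. First, the affinization has to be defined by the current presentation of Moody, Rao and Yokonuma \cite{MRY}. The theorem is false for its quotient $\mf g[t^{\pm1}]\oplus\Q\mb c\oplus\Q\mb d$ (Remark \ref{rmk:loop}). This does not change the affine subalgebras of contractible collections. Second, the Hecke correspondences have to be multiplied by the signs of the Frenkel-Kac cocycle (Remark \ref{rmk:sign}).

The proof in \cite{DeH}, which is the only earlier one we know of, classifies the walls near each contraction, glues Nakajima's actions from local quiver models, and compares different collections along chains of flops. The comparison with vertex operators is then reduced to Nagao's fixed point computation in type A \cite{Nag}, extended to all degrees by the decomposition theorem. We use none of these steps, and we verify no Lie algebra relation between Hecke correspondences. Instead we compute each correspondence on its own. For moduli spaces of dimensions $2n$ and $2m$ with universal sheaves $\mc E$ and $\mc E'$, consider the class
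\[ c_{n+m}\big(-R\Hom(\mc E,\mc E')\big). \]
On Hilbert schemes it is a Fourier coefficient of a vertex operator (Proposition \ref{prop:ext}). In the chamber of $\mc C$ it is the Hecke correspondence (Proposition \ref{prop:hecke}). The flop carries one class to the other because it preserves the Chern character of the universal sheaf (Proposition \ref{prop:flop}).

Each step has precedents. Proposition \ref{prop:ext} is a case of the theorem of Carlsson and Okounkov \cite{CO}. We derive it from a commutator of Lehn \cite{Lehn}, using a residue calculation of the kind made by Negu\c{t} \cite{Neg} and a vanishing argument of Gholampour and Thomas \cite{GT}. The idea of writing correspondences between moduli spaces on K3 surfaces as Chern classes of Ext complexes, and of following universal classes under deformation, is Markman's \cite{Mar}. Hecke correspondences on K3 surfaces were studied by Nakajima \cite{Nak03} and Yoshioka \cite{Yos}, from whom we take the use of objects of minimal degree. The description of a flop as a limit of isomorphisms is due to Huybrechts \cite{Huy}. Our contribution is the observation that these ideas together prove the theorem directly.

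Section \ref{sec:voa} sets up the vertex operators, and Section \ref{sec:ext} expresses them by Ext classes. Section \ref{sec:stab} describes the stable objects for a contractible collection, and Section \ref{sec:flop} constructs the flop. Section \ref{sec:action} computes the Hecke correspondences and concludes.

\section{Vertex operators and cohomology}\label{sec:voa}

Cohomology has rational coefficients. We write $(\gamma,\gamma')=-\int_S\gamma\gamma'$ for the negative of the intersection pairing. The Mukai pairing is $\langle-,-\rangle$, so that $\chi(E,E')=-\langle v(E),v(E')\rangle$. A $-2$ curve is always irreducible.

\paragraph{Fock space}
Let $\mc F=\bigoplus_nH^*(S^{[n]})$, and let $\mathsf n$ act by $n$ on the $n$th summand. For $k>0$ and $\gamma\in H^*(S)$ put $\gamma(-k)=(-1)^{k-1}\mf q_k(\gamma)$, where $\mf q_k(\gamma)$ is Nakajima's creation operator as normalized in \cite{Lehn}. Let $\gamma(k)$ be the adjoint of $\gamma(-k)$ for the pairing $(-1)^n\int_{S^{[n]}}$. By the theorem of Nakajima and Grojnowski (see \cite[\S2]{Lehn} for the signs),
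\[ [\gamma(k),\gamma'(l)]=k\,\delta_{k+l,0}\,(\gamma,\gamma'), \]
and $\mc F$ is the Fock module of this Heisenberg algebra.

The nested Hilbert scheme $S^{[n,n+1]}$ parametrizes ideals $I'\subset I$ with $I/I'\simeq\OO_x$ for some $x\in S$. It is smooth of dimension $2n+2$. Weighted by $\gamma$, it is the correspondence defining $\gamma(-1)$. Let $A$ be the operator obtained by weighting it instead by the first Chern class $\ell$ of the line bundle with fibers $I/I'$. This is Lehn's $\mf q_1'(1)$, and his formula $[\mf q_1'(1),\mf q_k(\gamma)]=-k\,\mf q_{k+1}(\gamma)$ \cite{Lehn} reads
\begin{equation}\label{eq:lehn}
[A,\gamma(-k)]=k\,\gamma(-k-1),\qquad k>0.
\end{equation}

\paragraph{Lattice vertex operators}
For $v=(1,D,s)$ put $n(v)=v^2/2+1$. The map $I\mapsto I(D)$ identifies $S^{[n(v)]}$ with $M(v)$, which is empty if $n(v)<0$. Thus
\[ V=\mc F\otimes\Q[\NS(S)]=V_{\NS(S)}\otimes\mc F^\perp, \]
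where $V_{\NS(S)}$ is the lattice vertex algebra and $\mc F^\perp$ is the Fock space of $\NS(S)^\perp\subset H^*(S)$. Fix a bimultiplicative function $\epsilon:\NS(S)\times\NS(S)\to\{\pm1\}$ with $\epsilon(\alpha,\alpha)=(-1)^{(\alpha,\alpha)/2}$. For $\alpha\in\NS(S)$, let $\alpha(0)$ act on $\mc F\otimes e^D$ by $(\alpha,D)$, and set
\begin{align*}
\Gamma_\alpha(z)&=\exp\Big(\sum_{k>0}\frac{\alpha(-k)}{k}z^k\Big)\exp\Big(-\sum_{k>0}\frac{\alpha(k)}{k}z^{-k}\Big),\\
Y_\alpha(z)(y\otimes e^D)&=\epsilon(\alpha,D)\,z^{(\alpha,D)}\,\Gamma_\alpha(z)y\otimes e^{D+\alpha}.
\end{align*}
Suppose $(\alpha,\alpha)=2$, and expand $Y_\alpha(z)=\sum_kx_k(\alpha)z^{-k-1}$. For $\tau=(0,\alpha,k)$, $n=n(v)$ and $m=n(v+\tau)$ we have
\[ m-n=\langle v,\tau\rangle-1=-(\alpha,D)-k-1. \]
Writing $\Gamma_\alpha^{n,m}:H^*(S^{[n]})\to H^*(S^{[m]})$ for the component of $\Gamma_\alpha(1)$, we obtain
\begin{equation}\label{eq:mode}
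x_k(\alpha)=\epsilon(\alpha,D)\,\Gamma_\alpha^{n,m}:\ H^*(M(v))\to H^*(M(v+\tau)).
\end{equation}
For $\alpha,\alpha'$ of norm $2$ the standard commutators \cite[Ch.~5]{Kac} are $[\gamma(k),x_l(\alpha)]=(\gamma,\alpha)x_{k+l}(\alpha)$ and
\begin{equation}\label{eq:comm}
[x_k(\alpha),x_l(\alpha')]=\begin{cases}
0&(\alpha,\alpha')\ge0,\\
\epsilon(\alpha,\alpha')\,x_{k+l}(\alpha+\alpha')&(\alpha,\alpha')=-1,\\
-\alpha(k+l)-k\,\delta_{k+l,0}&\alpha'=-\alpha.
\end{cases}
\end{equation}

\paragraph{The affinization}
Let $\{C_i\}$ be the $-2$ curves of $S$, and let $\mf g$ be the derived Kac-Moody algebra with Cartan matrix $a_{ij}=(C_i,C_j)$.

\begin{defn}
The Lie algebra $\widehat{\mf g}(S)$ is generated by a central element $\mb c$, an element $\mb d$, and elements $h_{i,k},x^\pm_{i,k}$ of eigenvalue $k\in\Z$ under $\ad\mb d$, with relations
\begin{gather*}
[h_{i,k},h_{j,l}]=k\,a_{ij}\delta_{k+l,0}\,\mb c,\qquad [h_{i,k},x^\pm_{j,l}]=\pm a_{ij}x^\pm_{j,k+l},\\
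[x^+_{i,k},x^-_{j,l}]=\delta_{ij}(h_{i,k+l}+k\,\delta_{k+l,0}\,\mb c),\\
[x^\pm_{i,k},x^\pm_{i,l}]=0,\qquad (\ad x^\pm_{i,0})^{1-a_{ij}}x^\pm_{j,l}=0\quad(i\ne j).
\end{gather*}
\end{defn}

These relations hold in $\mf g[t^{\pm1}]\oplus\Q\mb c\oplus\Q\mb d$, and for a Cartan matrix of finite type they present it \cite{MRY,CJKT}.

\begin{lem}\label{lem:voa}
There is an action of $\widehat{\mf g}(S)$ on $V$ given by
\[ h_{i,k}\mapsto C_i(k),\qquad x^\pm_{i,k}\mapsto\pm x_k(\pm C_i),\qquad\mb c\mapsto1,\qquad \mb d\mapsto \ch_2=s-1. \]
\end{lem}

\begin{proof}
Only the last relation is not contained in the formulas above. Put $\alpha=\pm C_i$, $\alpha'=\pm C_j$ and $r=1-a_{ij}$. The zero mode $x_0(\alpha)$ is a derivation of the vertex algebra, so $(\ad x_0(\alpha))^rY_{\alpha'}(z)$ is the field of the vector $x_0(\alpha)^re^{\alpha'}$. This vector lies in $H^*(M(v))$ for $v=(1,\alpha'+r\alpha,0)$. It vanishes because $n(v)=a_{ij}-1<0$.
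\end{proof}

\begin{rmk}\label{rmk:loop}
On the surfaces considered in \cite{DeH}, this action never factors through $\mf g[t^{\pm1}]\oplus\Q\mb c\oplus\Q\mb d$. There the $-2$ curves span an indefinite lattice and their dual graph has no multiple edges, so the graph contains an affine ADE diagram. Let $\alpha$ be its extending vertex and $\theta$ the highest root of the remaining ADE diagram. Then $(\alpha,\theta)=-2$. In the loop algebra we have
\[ [e_\alpha t^{k+1},e_\theta t^l]=[e_\alpha t^k,e_\theta t^{l+1}], \]
and by \eqref{eq:comm} the element $e_\theta t^l$ would act as $x_l(\theta)$, up to a common nonzero scalar. Hence $(z-w)[Y_\alpha(z),Y_\theta(w)]$ would vanish. It does not, since the operator product has a double pole with coefficient $\pm Y_{\alpha+\theta}(w)\neq0$. This is the extra center of the toroidal algebras of \cite{MRY}.
\end{rmk}

\paragraph{Affine subalgebras}
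A collection $\mc C$ of $-2$ curves is \emph{contractible} if its intersection matrix is negative definite. Its \emph{nodes} are the vertices of the affine Dynkin diagrams of its connected components. To a node $i$ attach the Mukai vector
\[ \tau_i=(0,\alpha_i,k_i)=\begin{cases}(0,C_i,0)&\text{for a curve }C_i\in\mc C,\\ (0,-\theta,1)&\text{for the extending node of a component with highest root }\theta.\end{cases} \]
Let $\widehat{\mf g}_{\mc C}\subset\widehat{\mf g}(S)$ be the affine algebra generated by $\mb c$, $\mb d$ and the generators indexed by $\mc C$. By \eqref{eq:comm} its Chevalley generators, with a suitable choice of sign at the extending nodes, act by
\begin{equation}\label{eq:chev}
e_i=x_{k_i}(\alpha_i),\qquad f_i=-x_{-k_i}(-\alpha_i).
\end{equation}

\section{Ext classes on Hilbert schemes of points}\label{sec:ext}

For families $\mc E,\mc E'$ of sheaves on $S$ parametrized by $M,M'$, we write $R\Hom(\mc E,\mc E')$ for the perfect complex on $M\times M'$ with fibers $R\Hom_S(E,E')$.

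\paragraph{A pushforward formula}
For a K-theory class $K$ of rank $r$ on a smooth projective variety $X$, put $c(K,u)=\sum_jc_j(K)u^{r-j}$. This Laurent polynomial is multiplicative in $K$, and $c(K\otimes L)=c(K,1+c_1(L))$ for a line bundle $L$.

Suppose $K=[K^0\to K^1]$ is a complex of vector bundles. On the bundle of lines $\PP(K^0)$, let $\PP(K)$ be the zero scheme of $\OO(-1)\to K^1$. It parametrizes lines in the fiberwise kernels of the differential. Let $[\PP(K)]$ be its localized top Chern class, which is the fundamental class when $\PP(K)$ has the expected dimension $\dim X+r-1$. With $p:\PP(K)\to X$ and $h=c_1(\OO(1))$, every $\varphi\in H^*(X)[[u]]$ satisfies
\begin{equation}\label{eq:push}
p_*\big(\varphi(h)\cap[\PP(K)]\big)=\Res_{u=0}\frac{\varphi(u)\,du}{c(K,u)}.
\end{equation}
Indeed, for $K^1=0$ this is the definition of Segre classes, and in general $[\PP(K)]$ has class $c(K^1,h)$ in $\PP(K^0)$. A special case is the Thom-Porteous formula
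\begin{equation}\label{eq:porteous}
p_*\big(h^j\cap[\PP(K)]\big)=c_{1-r+j}(-K).
\end{equation}

\paragraph{The Ext operator}
Let $\alpha$ be a root of a contractible collection. On $S^{[n]}\times S^{[m]}$, with universal ideals $\mc I_1,\mc I_2$, consider the class
\[ N^{n,m}_\alpha=-R\Hom(\mc I_1,\mc I_2(\alpha)) \]
of rank $n+m-1$. By Serre duality, exchanging the factors turns $N^{m,n}_{-\alpha}$ into $(N_\alpha^{n,m})^\vee$.

\begin{lem}\label{lem:vanish}
We have $c_{n+m+1}(N^{n,m}_\alpha)=0$.
\end{lem}

\begin{proof}
By duality we may assume that $\alpha$ is effective, so $h^0(\OO(\alpha))=1$ and $h^0(\OO(-\alpha))=0$. Then $\Ext^2(I_1,I_2(\alpha))=\Hom(I_2(\alpha),I_1)^*=0$, so $K=R\Hom(\mc I_1,\mc I_2(\alpha))$ is a two-term complex. On $\PP(K)$ the inclusions $\Hom(I_1,I_2(\alpha))\subset H^0(\OO(\alpha))=\C$ trivialize $\OO(-1)$. Thus $h=0$, and we apply \eqref{eq:porteous} with $j=1$.
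\end{proof}

\begin{prop}[Carlsson-Okounkov \cite{CO}]\label{prop:ext}
The correspondence $c_{n+m}(N_\alpha^{n,m})$ acts as $\Gamma_\alpha^{n,m}$.
\end{prop}

\begin{proof}
Let $W=W_\alpha:\mc F\to\prod_mH^*(S^{[m]})$ have these correspondences as its components. Like $\Gamma_\alpha(1)$, it has vacuum matrix element $1$. Commutators with the Heisenberg operators determine all other matrix elements, so it suffices to show
\begin{equation}\label{eq:goal}
[\gamma(k),W]=(\gamma,\alpha)W\qquad\text{for all }k\ne0.
\end{equation}
By duality the adjoint of $W_\alpha$ is $W_{-\alpha}$. Hence it is enough to treat $k<0$.

We first compute the commutators of $W$ with $\gamma(-1)$ and $A$. On $X=S^{[n]}\times S^{[m]}\times S$ write $N=N_\alpha^{n,m}$, $\mc I=\mc I_1$ and $\mc J=\mc I_2(\alpha)$. The sheaves $\mc I$ and $\mc J$ have locally free resolutions of length one. At a point $(I,J,x)$, a subsheaf $I'\subset I$ with quotient $\OO_x$ is a line in $\Hom(I,\OO_x)$. A torsion free sheaf $J'\supset J$ with quotient $\OO_x$ is a line in $\Ext^1(\OO_x,J)$. Since $\omega_S$ is trivial, this gives the two usual descriptions of nested Hilbert schemes, both of the expected dimension:
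\[
\begin{array}{lll}
S^{[n,n+1]}\times S^{[m]}=\PP(\mc I^\vee),&\ell=h,&N_\alpha^{n+1,m}=N+\mc J\otimes\OO(-1),\\[3pt]
S^{[n]}\times S^{[m-1,m]}=\PP(\mc J[-1]),\quad&\ell=-h-\alpha,\quad&N_\alpha^{n,m-1}=N-\mc I^\vee\otimes\OO(-1).
\end{array}
\]
Here $\mc I^\vee$ is the derived dual. The last two columns follow from $I/I'=\OO(1)$ in the first row and $J'/J=\OO(-1)$ in the second.

Let $a_j$ and $b_j$ be the pushforwards to $X$ of $\ell^jc(N_\alpha^{n+1,m})$ and $\ell^jc(N_\alpha^{n,m-1})$ from these two spaces. Apply \eqref{eq:push}, and in the second case substitute $1-u$ for $u$. The same rational function
\[ R(u)=\frac{c(\mc J,1-u)}{c(\mc I^\vee,u)} \]
appears in both cases:
\[ a_j=c(N)\Res_{u=0}u^jR(u)\,du,\qquad b_j=-c(N)\Res_{u=1}(u-1-\alpha)^jR(u)\,du. \]
The only poles of $R$ are at $0$ and $1$, and its expansion at infinity is
\[ R(u)=-1+\frac{1+\alpha}{u}+\frac{c_2(\mc I_1)-c_2(\mc I_2)}{u^2}+O(u^{-3}). \]
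The residue theorem therefore gives
\[ a_0-b_0=(1+\alpha)\,c(N),\qquad a_1-b_1-(1+\alpha)b_0=\big(c_2(\mc I_1)-c_2(\mc I_2)\big)\,c(N). \]
Take the part of complex degree $n+m+1$ in the first identity, multiply by $\gamma$ and integrate over $S$. Take the part of degree $n+m+2$ in the second and integrate over $S$, which turns $c_2(\mc I_1)-c_2(\mc I_2)$ into $n-m$. By Lemma \ref{lem:vanish}, both $c_{n+m+1}(N)$ and the degree $n+m+2$ part of $b_0$ are zero. What remains is
\begin{equation}\label{eq:two}
[\gamma(-1),W]=(\gamma,\alpha)W,\qquad [A-\mathsf n,W]=-\alpha(-1)W.
\end{equation}

Now suppose that $[\gamma(-k),W]=(\gamma,\alpha)W$, and apply $\ad(A-\mathsf n)$. Using \eqref{eq:lehn} and \eqref{eq:two} we get
\[ k\,[\gamma(-k-1)-\gamma(-k),W]-\alpha(-1)[\gamma(-k),W]=-(\gamma,\alpha)\,\alpha(-1)W. \]
The terms containing $\alpha(-1)$ cancel. Thus $[\gamma(-k-1),W]=[\gamma(-k),W]$, and \eqref{eq:goal} follows by induction.
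\end{proof}

\section{Stability conditions and quiver varieties near a contraction}\label{sec:stab}

Fix a contractible collection $\mc C$. Let $S^\circ\subset S$ be its complement and $S\to\bar S$ its contraction. Let $\mc X$ be the smooth orbifold with coarse space $\bar S$. It consists of $S^\circ$ and one point with stabilizer $G\subset\mathrm{SL}_2$ for each component of $\mc C$.

\paragraph{McKay correspondence}
We identify $D^b(\mc X)$ with $D^b(S)$ by the McKay equivalence \cite{BKR,CT}, normalized as in \cite[\S2.2]{LR}. It has the following properties.
\begin{itemize}
\item It is the identity over $S^\circ$.
\item The simple sheaves at an orbifold point correspond to $\OO_{C_i}(-1)$ for the nontrivial irreducible representations of $G$, and to $\omega_\theta[1]$ for the trivial one. Here $\omega_\theta$ is the dualizing sheaf of the fundamental cycle. Thus each node $i$ gives a simple sheaf $T_i$ on $\mc X$ with $v(T_i)=\tau_i$.
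\item For $x$ on a curve of $\mc C$, the sheaf $\OO_x$ corresponds to a $G$-cluster, that is, a quotient of $\OO_{\mc X}$ supported at the orbifold point and carrying the regular representation.
\end{itemize}

\paragraph{The stability condition}
Let $\omega$ be the pullback of an ample line bundle on $\bar S$, with $\omega^2>2$. Given $v=(1,D,s)$, choose $\beta\in\NS(S)_\Q$ such that
\[ (D-\beta)\cdot\omega=1,\qquad -1<\beta\cdot\alpha<0\quad\text{for every positive root $\alpha$ of }\mc C. \]
One choice serves for all vectors in $v+\sum_i\Z\tau_i$. The central charge $Z=\langle e^{\beta+i\omega},-\rangle$ has integral imaginary part, with $\im Z(v)=1$. It is real and negative on nonzero finite length sheaves on $\mc X$. If $w=(r,\lambda,s')$ has $r\ne0$, $w^2\ge-2$ and $\im Z(w)=0$, then the Hodge index theorem gives
\[ 2r\re Z(w)=w^2+r^2\omega^2-(\lambda-r\beta)^2>0. \]
In particular $Z$ vanishes on no spherical class. Such a class would have to be $(0,\alpha,k)$ with $\alpha$ a root of $\mc C$, and $\beta\cdot\alpha\notin\Z$.

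Tilt $\Coh(\mc X)$ at the slope $\beta\cdot\omega$. The resulting heart $\mc A$ consists of the complexes in degrees $-1,0$ for which $H^{-1}$ is torsion free with all Harder-Narasimhan slopes $\le\beta\cdot\omega$, while $H^0$ modulo torsion has all slopes $>\beta\cdot\omega$. The inequalities just proved make $Z$ a stability function on $\mc A$, and $\sigma=(Z,\mc A)$ is a stability condition. This is Bridgeland's construction \cite[\S\S6--7]{Bri}, carried out in the present setting in \cite[\S1.3]{MYY}.

Fix an ample class $H$ on $S$. For small $t>0$, let $\sigma_t$ be the deformation of $\sigma$ in which $\omega$ is replaced by $\omega+tH$ \cite[\S8]{Bri}.

\begin{lem}\label{lem:stable}
Let $t>0$ be small.
\begin{enumerate}[(i)]
\item All $\OO_x$ are $\sigma_t$-stable of phase $1$, so $\sigma_t\in\Stab^\dagger(S)$. For each positive root $\alpha$ of $\mc C$ the phases satisfy
\begin{equation}\label{eq:chamber}
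\phi(0,\alpha,-1)<\phi(v)<\phi(0,\alpha,0).
\end{equation}
\item The $\sigma_t$-semistable objects of class $v$ and phase in $(0,1)$ are the torsion free sheaves on $\mc X$ of class $v$. All of them are stable.
\item Viewed on $S$, these objects are sheaves of projective dimension at most one.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each $\OO_x$ is $\sigma$-semistable of phase $1$. By local finiteness of walls \cite[\S9]{Bri}, its $\sigma_t$-stability can be tested on its subobjects of $\sigma$-phase $1$, which are its subsheaves on $\mc X$. A proper subsheaf of a $G$-cluster does not contain the trivial representation. Its class is therefore a sum of vectors $(0,C_i,0)$, and these have $\sigma_t$-phase less than $1$. As for \eqref{eq:chamber}, the outer phases tend to $0$ and $1$ when $t\to0$, while $\im Z(v)=1$.

(ii) Since $\im Z$ is integral and $\im Z(v)=1$, an object $E\in\mc A$ of class $v$ is $\sigma$-semistable exactly when it has no nonzero subobject with $\im Z=0$, and then it is stable. Suppose this is so. The sheaf $H^0(E)$ has positive rank, so its torsion free part is a quotient of $E$ in $\mc A$ with $\im Z\ge1$. The kernel has $\im Z=0$ and vanishes. Thus $E$ is a torsion free sheaf.

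Conversely, a torsion free sheaf of class $v$ lies in $\mc A$. An object of $\mc A$ with $\im Z=0$ has $H^0$ of finite length, so it has no nonzero map to such a sheaf. Finally, as there are no strictly semistable objects, $\sigma$ and $\sigma_t$ have the same semistable objects of class $v$.

(iii) On $\mc X$ the sheaf $E$ is torsion free and $\OO_x$ has finite length. By Serre duality, $\Ext^j(E,\OO_x)=0$ for $j\ne0,1$. Hence on $S$ the object $E$ is a complex of vector bundles in degrees $-1,0$. The differential is injective as a map of sheaves, because it is so over $S^\circ$.
\end{proof}

Write $M_{\mc C}(v)=M_{\sigma_t}(v)$. By \cite{BM} this is a smooth irreducible projective variety of dimension $2n(v)$, and it is empty if $n(v)<0$. Since $v$ has rank one there is a universal sheaf $\mc E_v$ on $M_{\mc C}(v)\times S$. We normalize it so that its determinant is the pullback of $\OO_S(D)$.

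\begin{rmk}
The inequalities \eqref{eq:chamber} define the chamber $\mc A_{D,s}$ of \cite[\S7]{DeH}, in the limit where $S$ is large and the curves of $\mc C$ are small. We reach this limit by taking $\omega^2$ large and then $t$ small. The bound imposed there on $\beta\cdot\omega$ is imposed here on $(\beta-D)\cdot\omega$, which is its form invariant under tensoring with line bundles.
\end{rmk}

\paragraph{Quiver varieties}
All $E\in M_{\mc C}(v)$ have the same double dual on $\mc X$, namely the line bundle $\mc L$ extending $\OO(D)|_{S^\circ}$. So $M_{\mc C}(v)$ parametrizes finite length quotients of $\mc L$. Choose an analytic chart $[\mathbb B/G]$ at an orbifold point, with $\mathbb B\subset\C^2$ a ball, on which $\mc L=\OO\otimes\chi$ for a character $\chi$ of $G$. The equivariant quotients of $\OO_{\C^2}\otimes\chi$ carrying a given representation $\mb v$ of $G$ form the affine ADE quiver variety $\mf M(\mb v,\chi)$ for the positive stability parameter \cite{Nak94,Nak99}. The quotients supported at the origin form a Lagrangian subvariety \cite[\S5]{Nak94}. Splitting a quotient according to its support, we see that $M_{\mc C}(v)$ is locally a product of such quiver varieties and a Hilbert scheme of $S^\circ$.

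\paragraph{Steinberg varieties}
Let $M_0=\bigcup_n\Sym^n\bar S$, where cycles differing only at singular points are identified. The support cycle of $\mc L/E$ defines a map $M_{\mc C}(v)\to M_0$. For $n=n(v)$ and $m=n(v')$ we have
\begin{equation}\label{eq:steinberg}
\dim\, M_{\mc C}(v)\times_{M_0}M_{\mc C}(v')\le n+m.
\end{equation}
To see this, take a cycle of degree $k$ supported at $l$ points of $S^\circ$. Its fiber in $M_{\mc C}(v)$ is a product of punctual Hilbert schemes, of total dimension $k-l$, with the fiber of $M_{\mc C}(v+(0,0,k))$ over the zero cycle. The latter is a finite union of products of the Lagrangians above, so it has dimension at most $n-k$. The fiber product over such cycles therefore has dimension at most $2l+(n-l)+(m-l)$.

\section{Birational transformations and universal sheaves}\label{sec:flop}

A sheaf in $M_{\mc C}(v)$ can have torsion on $S$, but only along $\mc C$. If we deform $S$ so that $\mc C$ disappears, the torsion disappears too. This produces the flop in one step, whatever the number of walls crossed.

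\begin{prop}\label{prop:flop}
Let $v=(1,D,s)$ with $n=n(v)\ge0$. There is a cycle $F_v\subset M(v)\times_{M_0}M_{\mc C}(v)$, a limit of graphs of isomorphisms, with the following properties.
\begin{enumerate}[(i)]
\item Over $(S^\circ)^{[n]}$ it is the graph of the unique birational map $M(v)\dashrightarrow M_{\mc C}(v)$ over $M_0$.
\item It induces a ring isomorphism $F_v:H^*(M(v))\to H^*(M_{\mc C}(v))$ which preserves integrals and satisfies
\[ (F_v\otimes\mathrm{id}_{H^*(S)})\ch(\mc I(D))=\ch(\mc E_v). \]
\end{enumerate}
\end{prop}

\begin{proof}
Choose a smooth projective family of K3 surfaces $\mc S\to B$ over a smooth connected curve, with $\mc S_0=S$ and with geometric generic fiber of Picard rank one. Let $\mc Y\to B$ be the moduli space of simple sheaves on the fibers with Mukai vector $(1,0,1-n)$ and trivialized determinant. It is an algebraic space, possibly not separated \cite{AK}. It has a universal sheaf, because in rank one the trivialization removes all automorphisms. It is smooth over $B$, because obstructions lie in the traceless part of $\Ext^2(E,E)=\C$, which is zero \cite{Muk}.

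The relative Hilbert scheme $\mc H\to B$ is open in $\mc Y$. By Lemma \ref{lem:stable} and openness of stability, $E\mapsto E(-D)$ identifies $M_{\mc C}(v)$ with an open subspace of $\mc Y_0$. Put
\[ \mc M=M_{\mc C}(v)\cup\mc H|_{B\smallsetminus0}\subset\mc Y. \]

\emph{The set $\mc M$ is open.} It is locally constructible, so we check that it is stable under generization. The only case to consider is a flat family over a discrete valuation ring, with special member $E_0$ in $M_{\mc C}(v)$ and generic member $E_\eta$ lying over the generic point of $B$. Like $E_0$, the sheaf $E_\eta$ has projective dimension at most one, so it has no torsion of dimension zero. If it had torsion along a curve, that curve would have positive square, since the Picard rank is one. It would specialize to a curve of positive square along which $E_0$ is not locally free. But every curve along which $E_0$ is not locally free is supported on $\mc C$ and has negative square. So $E_\eta$ is torsion free with trivial determinant, and is an ideal sheaf.

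\emph{The map $\mc M\to B$ is proper.} In each fiber of $\mc M$, a nonzero map between two of the sheaves is an isomorphism. Two flat limits of one sheaf admit a nonzero map by semicontinuity, so $\mc M$ is separated. Thus $\mc M\to B$ is a submersion of complex manifolds with compact connected fibers, and such a map is proper.

We now have two smooth proper families $\mc H$ and $\mc M$ which coincide, together with their universal sheaves, over $B\smallsetminus0$. Let $F_v$ be the limit at $0$ of the diagonals in $\mc H_b\times\mc M_b$. On cohomology it is the parallel transport
\[ H^*(\mc H_0)\simeq H^*(\mc H_b)=H^*(\mc M_b)\simeq H^*(\mc M_0) \]
for $b$ in a small disc around $0$. The Chern characters of the universal sheaves are flat sections, and the transports of $H^*(S)$ to $b$ and back cancel. This proves (ii).

A point $(I(D),E)$ of $F_v$ gives two flat limits $I$ and $E(-D)$ of one ideal sheaf. Away from $\mc C$ both families have torsion free fibers, so both are ideals of flat families of subschemes. A flat family of subschemes is the closure of its generic fiber, and hence $E|_{S^\circ}=I(D)|_{S^\circ}$. In particular $F_v$ lies in the fiber product.

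If $I\in(S^\circ)^{[n]}$, then exactly one $E\in M_{\mc C}(v)$ has this restriction. Indeed, taking the double dual over $S^\circ$ gives a point $E^{\mathrm{rig}}$ of $M_{\mc C}(v+(0,0,n))$. That space is a single point, and $E=I\otimes E^{\mathrm{rig}}$. So over $(S^\circ)^{[n]}$ the cycle $F_v$ is supported on the graph of $I\mapsto I\otimes E^{\mathrm{rig}}$. It has multiplicity one because $F_v(1)=1$. This proves (i).
\end{proof}

We call $F_v$ the \emph{flop}. By (ii) it intertwines the Mukai homomorphisms from $v^\perp$ to the two groups $H^2$, which is how the moduli spaces for different chambers are matched in \cite[\S5]{DeH}.

\section{The geometric action}\label{sec:action}

\subsection{Hecke correspondences}

Fix a node $i$ of $\mc C$ and a vector $v=(1,D,s)$. Put $v'=v+\tau_i$, and assume that $n=n(v)$ and $m=n(v')$ are nonnegative. The Hecke correspondence is
\[ \mf P_i(v)=\{(E,E')\in M_{\mc C}(v)\times M_{\mc C}(v')\mid E\subset E'\text{ and }E'/E\simeq T_i\text{ on }\mc X\}. \]
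In the product charts of Section \ref{sec:stab} it is Nakajima's Hecke correspondence \cite[\S5]{Nak98} on one factor and the diagonal on the others. It is the variety of extensions which is obtained in \cite[\S7]{DeH} by gluing.

\begin{prop}\label{prop:hecke}
The variety $\mf P_i(v)$ is smooth of dimension $n+m$, and it is an irreducible component of $M_{\mc C}(v)\times_{M_0}M_{\mc C}(v')$. Its class is
\[ [\mf P_i(v)]=c_{n+m}\big(-R\Hom(\mc E_v,\mc E_{v'})\big). \]
\end{prop}

\begin{proof}
Write $T=T_i$. Sheaves $E\in M_{\mc C}(v)$ and $E'\in M_{\mc C}(v')$ have the same double dual on $\mc X$. Hence a nonzero map between them, in either direction, is unique up to scale and is injective with cokernel of finite length. No finite length sheaf has class $-\tau_i$, because $Z(-\tau_i)>0$. So $\Ext^2(E,E')=\Hom(E',E)^*=0$. The only finite length sheaf of class $\tau_i$ is $T$, because $\tau_i$ cannot be written in any other way as a sum of vectors $\tau_j$ and $(0,0,1)$.

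It follows that $K=R\Hom(\mc E_v,\mc E_{v'})$ is a two-term complex, and that $\PP(K)$ embeds in the product with image $\mf P_i(v)$. The rank of $K$ is $-\langle v,v'\rangle=1-n-m$, so $\PP(K)$ has expected dimension $n+m$.

We check that the section defining $\PP(K)$ is transverse at a point $f:E\to E'$. This means that the map
\[ \Ext^1(E,E)\oplus\Ext^1(E',E')\to\Ext^1(E,E'),\qquad(a,b)\mapsto fa-bf, \]
is surjective. By Serre duality, we must show that a class $\xi\in\Ext^1(E',E)$ with $f\xi=0$ and $\xi f=0$ vanishes. Consider the triangle
\[ E\xrightarrow{f}E'\xrightarrow{q}T\xrightarrow{\eta}E[1]. \]
From $f\xi=0$ we get $\xi=\eta g$ for some $g:E'\to T$. From $\eta gf=0$ we get $gf\in q\circ\Hom(E,E')=\C\,qf=0$. So $g$ is a multiple of $q$, and $\xi=0$. This proves smoothness, and \eqref{eq:porteous} gives the class.

For connectedness, suppose first that $\langle v,\tau_i\rangle>0$. Then $\Ext^1(T,E)\ne0$ for every $E$ by Riemann-Roch, and nonsplit extensions are torsion free because $T$ is simple. So the fibers of $\mf P_i(v)\to M_{\mc C}(v)$ are the nonempty projective spaces $\PP\Ext^1(T,E)$. If instead $\langle v,\tau_i\rangle\le0$, then $\chi(E',T)=2-\langle v,\tau_i\rangle>0$ and $\Ext^2(E',T)=0$. So the fibers of $\mf P_i(v)\to M_{\mc C}(v')$ are the nonempty projective spaces $\PP\Hom(E',T)$. In both cases $\mf P_i(v)$ is connected, hence irreducible. It lies in the fiber product over $M_0$, and it is a component by \eqref{eq:steinberg}.
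\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $S$ be a projective K3 surface, and let $\widehat{\mf g}(S)$ act on $V=V_{\NS(S)}\otimes\mc F^\perp$ by Fourier coefficients of vertex operators, as in Lemma \ref{lem:voa}.
\begin{enumerate}[(i)]
\item Let $i$ be a node of a contractible collection $\mc C$, let $v=(1,D,s)$, and put $v'=v+\tau_i$. Between $H^*(M(v))$ and $H^*(M(v'))$ the Chevalley generators of $\widehat{\mf g}_{\mc C}$ act by
\begin{align*}
e_i&=\epsilon(\alpha_i,D)\;F_{v'}^{-1}\circ[\mf P_i(v)]\circ F_v,\\
f_i&=\epsilon(\alpha_i,D)\,(-1)^{\langle v,\tau_i\rangle-1}\;F_v^{-1}\circ[\mf P_i(v)]^t\circ F_{v'}.
\end{align*}
As $\mc C$ varies, these operators and $\mb d$ generate the action of $\widehat{\mf g}(S)$.
\item Let $\mc C$ be connected, and let $U\subset S$ be the preimage of a chart $\mathbb B/G\subset\bar S$ at the singular point. The flops restrict to correspondences between the Hilbert schemes of $U$ and open subsets of the quiver varieties $\mf M(\mb v,\chi)$, and the inclusions of these open subsets are homotopy equivalences. The resulting maps $H^*(M(v))\to H^*(\mf M(\mb v,\chi))$ intertwine $e_i,f_i$ with Nakajima's operators, taken with the signs in (i).
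\item All generators other than $\mb d$ act on the factor $V_{\NS(S)}$. Adding to $\mb d$ the degree operator of $\mc F^\perp$ gives an action of $\widehat{\mf g}(S)\oplus\Heis_{\NS(S)^\perp}$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) We may assume that $n=n(v)$ and $m=n(v')$ are nonnegative, since otherwise all the maps are zero. By Grothendieck-Riemann-Roch,
\[ \ch R\Hom(\mc E,\mc E')=\int_S\ch(\mc E)^\vee\ch(\mc E')\td(S). \]
So by Proposition \ref{prop:flop}, the ring isomorphism $F_v\otimes F_{v'}$ takes the Chern classes of
\[ N^{n,m}_{\alpha_i}=-R\Hom(\mc I_1(D),\mc I_2(D+\alpha_i)) \]
to those of $-R\Hom(\mc E_v,\mc E_{v'})$. The flops preserve integrals, so Propositions \ref{prop:ext} and \ref{prop:hecke} give
\begin{equation}\label{eq:key}
F_{v'}^{-1}\circ[\mf P_i(v)]\circ F_v=\Gamma_{\alpha_i}^{n,m}.
\end{equation}
The formula for $e_i$ follows from \eqref{eq:mode} and \eqref{eq:chev}. For $f_i$, transpose \eqref{eq:key} and use
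\[ \Gamma^{m,n}_{-\alpha_i}=(-1)^{m-n}(\Gamma^{n,m}_{\alpha_i})^t,\qquad m-n=\langle v,\tau_i\rangle-1,\qquad-\epsilon(-\alpha_i,D+\alpha_i)=\epsilon(\alpha_i,D). \]
The subalgebras $\widehat{\mf g}_{\mc C}$ for single curves already contain all the generators of $\widehat{\mf g}(S)$, which gives the last claim.

(ii) Let $M_{\mc C}(v,U)\subset M_{\mc C}(v)$ be the open set where $\mc L/E$ is supported in $[\mathbb B/G]$. It is also the open subset of $\mf M(\mb v,\chi)$ of quotients supported in $\mathbb B$, where $v=v(\mc L)-\sum_i\mb v_i\tau_i$. Scaling $\C^2$ shows that this second inclusion is a homotopy equivalence. All these open sets, and also $U^{[n]}\subset M(v)$, are defined by a condition on support cycles modulo the singular point. The cycles $F_v$ and $\mf P_i(v)$ preserve this condition in both directions, and so do Nakajima's correspondences. Hence convolution with each of them commutes with restriction. On the open sets, $\mf P_i(v)$ and Nakajima's correspondence coincide by definition.

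(iii) The operators $C_i(k)$ and $x_k(\pm C_i)$ involve only the lattice and the Heisenberg operators of classes in $\NS(S)$. The modified $\mb d$ also acts on the first factor only, and it has the same commutators with the other generators.
\end{proof}

When the $-2$ curves span $\NS(S)$, the summands $H^*(M(v))$ are the weight spaces for the $h_{i,0}$ and $\mb d$. The theorem then gives an action of the modified enveloping algebra whose idempotents are the projections onto these summands, as formulated in \cite{DeH}.

\begin{rmk}\label{rmk:sign}
The factor $\epsilon(\alpha_i,D)$ does not appear in \cite{DeH}, but it cannot be omitted. By \eqref{eq:key}, the operators without it are Fourier coefficients of vertex operators formed with the trivial cocycle. These anticommute when the pairing of the two classes is $1$. So for $C_i\cdot C_j=1$ we would have $e_if_j=-f_je_i\ne0$ in place of $[e_i,f_j]=0$.
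\end{rmk}

\paragraph{Further questions}
The middle Chern class of the Ext complex makes sense for any two fine moduli spaces of stable objects on $S$, in any rank and whether or not a Hecke correspondence joins them. It would be interesting to know which Lie algebra these classes generate when the differences of Mukai vectors range over spherical classes of positive rank.

\begin{thebibliography}{99}
\small

\bibitem{AK} A.~Altman and S.~Kleiman. Compactifying the Picard scheme. \emph{Adv. Math.} 35, 1980.

\bibitem{BM} A.~Bayer and E.~Macr\`i. Projectivity and birational geometry of Bridgeland moduli spaces. \emph{J. Amer. Math. Soc.} 27, 2014.

\bibitem{Bri} T.~Bridgeland. Stability conditions on K3 surfaces. \emph{Duke Math. J.} 141, 2008.

\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid. The McKay correspondence as an equivalence of derived categories. \emph{J. Amer. Math. Soc.} 14, 2001.

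\bibitem{CO} E.~Carlsson and A.~Okounkov. Exts and vertex operators. \emph{Duke Math. J.} 161, 2012.

\bibitem{CJKT} F.~Chen, N.~Jing, F.~Kong and S.~Tan. Drinfeld type presentations of loop algebras. arXiv:1902.00207.

\bibitem{CT} J.-C.~Chen and H.-H.~Tseng. A note on derived McKay correspondence. \emph{Math. Res. Lett.} 15, 2008.

\bibitem{DeH} S.~DeHority. Affinizations of Lorentzian Kac-Moody algebras and Hilbert schemes of points on K3 surfaces. arXiv:2007.04953.

\bibitem{GT} A.~Gholampour and R.~P.~Thomas. Degeneracy loci, virtual cycles and nested Hilbert schemes I. arXiv:1709.06105.

\bibitem{Gro} I.~Grojnowski. Instantons and affine algebras I: the Hilbert scheme and vertex operators. \emph{Math. Res. Lett.} 3, 1996.

\bibitem{Huy} D.~Huybrechts. Compact hyperk\"ahler manifolds: basic results. \emph{Invent. Math.} 135, 1999.

\bibitem{Kac} V.~Kac. \emph{Vertex Algebras for Beginners}, second edition. Amer. Math. Soc., 1998.

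\bibitem{Lehn} M.~Lehn. Chern classes of tautological sheaves on Hilbert schemes of points on surfaces. \emph{Invent. Math.} 136, 1999.

\bibitem{LR} B.~Lim and F.~Rota. Characteristic classes and stability conditions for projective Kleinian orbisurfaces. arXiv:2001.09139.

\bibitem{Mar} E.~Markman. On the monodromy of moduli spaces of sheaves on K3 surfaces. \emph{J. Algebraic Geom.} 17, 2008.

\bibitem{MYY} H.~Minamide, S.~Yanagida and K.~Yoshioka. Fourier-Mukai transforms and the wall-crossing behavior for Bridgeland's stability conditions. arXiv:1106.5217.

\bibitem{MRY} R.~V.~Moody, S.~Eswara Rao and T.~Yokonuma. Toroidal Lie algebras and vertex representations. \emph{Geom. Dedicata} 35, 1990.

\bibitem{Muk} S.~Mukai. Symplectic structure of the moduli space of sheaves on an abelian or K3 surface. \emph{Invent. Math.} 77, 1984.

\bibitem{Nag} K.~Nagao. Quiver varieties and Frenkel-Kac construction. \emph{J. Algebra} 321, 2009.

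\bibitem{Nak94} H.~Nakajima. Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras. \emph{Duke Math. J.} 76, 1994.

\bibitem{Nak98} H.~Nakajima. Quiver varieties and Kac-Moody algebras. \emph{Duke Math. J.} 91, 1998.

\bibitem{Nak99} H.~Nakajima. \emph{Lectures on Hilbert Schemes of Points on Surfaces}. Amer. Math. Soc., 1999.

\bibitem{Nak03} H.~Nakajima. Convolution on homology groups of moduli spaces of sheaves on K3 surfaces. \emph{Contemp. Math.} 322, 2003.

\bibitem{Neg} A.~Negu\c{t}. Exts and the AGT relations. \emph{Lett. Math. Phys.} 106, 2016.

\bibitem{Yos} K.~Yoshioka. An action of a Lie algebra on the homology groups of moduli spaces of stable sheaves. arXiv:math/0605163.

\end{thebibliography}

\end{document}
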